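# EF1 under conflict and matroid constraints without common preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let the feasible bundles be the independent sets of a graph of maximum degree Δ, or of a matroid that can be covered by k independent sets. We prove that a complete, feasible, exactly EF1 allocation exists for arbitrary additive valuations once the number of agents exceeds a polynomial in Δ or k, however many items there are. For chores, the bounds are optimal up to polylogarithmic factors.

## 1. The problem and the results

There are n agents and a finite set V of items. Agent i has a nonnegative additive function v_i on V. A downward-closed family of subsets of V is declared *feasible*. An *allocation* is a partition (A_1,…,A_n) of all of V, with empty parts allowed. It is feasible if every A_i is. It is *envy-free up to one item* (EF1) if for all i, j there is a set D with |D| ≤ 1 such that

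- for **goods**, v_i(A_i) ≥ v_i(A_j∖D);
- for **chores**, where v_i is a cost, v_i(A_i∖D) ≤ v_i(A_j).

How many agents guarantee a feasible EF1 allocation for all v_1,…,v_n?

### Previous results

**Conflict graphs.** Here the feasible sets are the independent sets of a graph of maximum degree Δ. Hummel and Hetland [1] showed that EF1 can fail when n ≤ Δ, and is guaranteed for goods when n is at least the order of the largest component. They left the range in between as an open problem, and solved the case of binary valuations on paths. Later work gives the following.

- For different additive valuations, EF1 is guaranteed if |V| ≤ 2n and Δ ≤ 2n/3 (Markakis and Samaris [2]).
- EF1 can fail for n just below 3Δ/2, even with identical valuations [2, 3].
- There are relaxations that leave items unallocated [4] or violate some conflicts [5].
- If all agents rank the items in the same order, n ≥ 3Δ−1 suffices (Haviv [6]). That paper leaves EF1 for heterogeneous preferences to future work.

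To our knowledge, no bound independent of |V| was known for different additive valuations, even when the graph is a path.

**Matroids.** Biswas and Barman [7] initiated the study of EF1 under matroid constraints and solved the case of partition matroids. Bérczi, Liu, Reis and Tarnawski [8] handle all matroids for identical valuations. For different valuations, the results we know restrict the matroid, the valuations or the number of agents; see [9, 10].

### New results

Below, C is an absolute constant, Δ, k ≥ 1, and v_1,…,v_n are arbitrary.

**Theorem 1.** For every conflict graph of maximum degree at most Δ, a feasible EF1 allocation exists

- (a) for chores, if n ≥ CΔ log(2Δ);
- (b) for goods, if n ≥ CΔ² log²(2Δ).

**Theorem 2.** For every matroid whose ground set can be partitioned into k independent sets, a feasible EF1 allocation exists

- (a) for chores, if n ≥ Ck log²(2k);
- (b) for goods, if n ≥ Ck⁴ log⁷(2k).

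More than Δ agents are necessary for every graph of maximum degree Δ. The example in [1] has identical valuations, so it applies to chores too. For a matroid, n must be at least the smallest possible k.

The theorems therefore determine exactly when a bounded threshold on n guarantees EF1. **A class of graphs has such a threshold if and only if it has bounded degree, and a class of matroids has one if and only if it has bounded covering number.**

### Method

We start from the idea of Haviv [6], which extends an argument of Equbal et al. [4]. Sort the items, cut the list into blocks, and find feasible classes that meet every block once (a *strong colouring*). Each block dominates the next, so each class dominates any other, apart from the first block.

Section 6 shows that the resulting ordinal guarantee is unattainable for different rankings, for every n ≥ 2. We use a coarse version instead. We find disjoint feasible sets, called separators, that meet the blocks of *all* agents on average. We then place the items on a line with the separators spaced along it, and take an EF1 allocation into intervals. The block comparison shows that no bundle can stretch across a separator, which forces feasibility.

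## 2. Preliminaries

We use three known theorems.

**Connected goods** (Igarashi [11]). Goods on a line can be allocated in intervals so that the allocation is EF1, and the set D removed from A_j is empty or an end item of A_j.

**Connected chores** (Bilò, Loebl and Vinci [12]; see also [13, 14]). Chores on a line have an EF1 allocation into intervals.

**Swap rounding** (Chekuri, Vondrák and Zenklusen [15]). Let z lie in the convex hull of the indicator vectors of the independent sets of a matroid. There is a random independent set I with P(x∈I) = z_x such that, for every w: V→[0,1],

- P(w(I) ≤ μ/2) ≤ e^{−μ/8} whenever μ ≤ E w(I);
- P(w(I) ≥ 2μ) ≤ e^{−μ/3} whenever μ ≥ E w(I).

We also use a Chernoff bound. Let X be a sum of [0,1]-valued terms, revealed one at a time, whose conditional expectations are bounded by constants with sum at most μ. Since e^y ≤ 1+2y on [0,1],

$$P(X\ge t)\le e^{2\mu-t}.\tag{1}$$

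A *p-random* set contains each item independently with probability p. Throughout, n is larger than an absolute constant, and

$$L=\lceil 10\ln n\rceil .$$

Each proof assumes an inequality of the form n ≥ C₀x^αL^γ, with x = Δ or x = k. For large enough C, this follows from n ≥ Cx^α log^γ(2x).

Each proof also uses a block size b that depends only on n and on Δ or k. We may assume that |V| is a positive multiple of b, by adding unconstrained items of value zero. We may also assume that all values are positive. Indeed, add ε to every value and let ε→0. There are finitely many allocations, and EF1 is preserved in the limit.

### Sorted blocks

A *fractional block of size b* is a function w: V→[0,1] with w(V) = b. Fix a sorted order of the items for each agent, and let H_i be the first b items of agent i.

**Lemma 3.** For each agent i there are a number σ_i > 0, a fractional block w_i of size b, and a function t_i: V→[0,1] with t_i(V) ≤ b, such that for all A ⊆ V,

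$$\sigma_i w_i(A)\le v_i(A)=v_i(A\cap H_i)+\sigma_i t_i(A).\tag{2}$$

*Proof.* Cut the agent's list, in decreasing order of value, into blocks B_1 = H_i, B_2, … of size b. Let θ_q be the least value in B_q, and put σ_i = Σ_q θ_q. Set w_i = θ_q/σ_i on B_q. Set t_i = 0 on H_i and t_i = v_i/σ_i elsewhere. Then w_i is a fractional block and (2) holds. Every item of B_{q+1} is worth at most θ_q, so t_i ≤ 1 and t_i(V) ≤ b. ∎

### Layouts

A *layout with R zones* is an ordered partition of V into *segments*

$$X_1,\ S_1,\ X_2,\ S_2,\ \dots,\ S_{R-1},\ X_R$$

such that every *zone* S_{j−1} ∪ X_j ∪ S_j is feasible. Here S_0 = S_R = ∅. The sets S_1,…,S_{R−1} are the *separators*.

Place the items on a line, segment by segment. Then:

> **(∗)** Every infeasible interval contains some separator, together with an item before it and an item after it.

Indeed, suppose the interval starts in S_{j−1} ∪ X_j. It is not contained in zone j, so it extends beyond S_j.

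For goods we will partition each segment into *cells*.

**Lemma 4.** Consider goods and a layout with at most N cells. Suppose that for every separator S there are a set F of agents and a number h with |F| ≥ N+h and the following property. At most h agents i∈F can be given pairwise disjoint sets A_i, each inside a cell and satisfying v_i(A_i) ≥ v_i(S). Then a feasible EF1 allocation exists.

*Proof.* Order each segment so that its cells are intervals, and apply the connected goods theorem. Suppose some bundle A_j is infeasible. By (∗), it contains a separator S that includes neither end of A_j. Hence v_i(A_i) ≥ v_i(S) for every agent i, including j.

There are at most N−1 boundaries between cells, so at most N−1 bundles fail to lie inside a cell. Thus more than h agents of F have bundles inside cells, a contradiction. ∎

## 3. From layouts to EF1

Say that the constraint *has (R,b)-layouts* if, for any n+1 fractional blocks of size b, there is a layout with R zones in which every separator has weight at least 3L under each of them. This is our coarse, simultaneous form of strong colourability.

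**Proposition 5.** Suppose the constraint has (R,b)-layouts. Then a feasible EF1 allocation exists for chores if n ≥ 2b, and for goods if n ≥ 9Rb³.

*Proof for chores.* Take a layout for w_1,…,w_n and apply the connected chores theorem. Suppose A_i is infeasible. Then it contains a separator. By (2), it costs i at least (3L−1)σ_i > σ_i after any one item is removed.

At least n−b ≥ b bundles avoid H_i, and together they cost i at most bσ_i. So one of them costs her at most σ_i. This contradicts EF1.

*Proof for goods.* Give the items independent uniform labels from {1,…,b²}. Call agent i *nice* if the items of H_i have distinct labels and every label class has t_i-weight at most L.

The first condition fails with probability less than 1/2. By (1), the second fails with probability at most b²e^{2−L} < 1/6. We can therefore fix a labelling with n′ ≥ n/3 nice agents. Put s = 3Rb², so that n′ ≥ sb.

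Start with Z = ∅. While |Z| < b and some item is the first choice in V∖Z of at least s nice agents, add that item to Z. When this process stops, define one more fractional block w_0.

- If |Z| = b, let w_0 be the indicator of Z.
- Otherwise, let c(x) < s be the number of nice agents whose first choice in V∖Z is x, and put w_0(x) = b·c(x)/n′ ≤ 1.

Take a layout for w_0,w_1,…,w_n, and let S be a separator. In the first case S contains an item of Z. In the second, c(S) ≥ n′/b ≥ s. In both cases there is a set F of s nice agents such that each i∈F has an item x_i∈S with

$$v_i(x_i)\ge v_i(y)\quad\text{for all }y\notin Z.$$

Let the cells be the intersections of segments with label classes. There are at most N = 2Rb² of them. Suppose i∈F, and A lies in a cell and avoids Z. Then |A∩H_i| ≤ 1, so (2) gives

$$v_i(A)\le v_i(x_i)+L\sigma_i<v_i(x_i)+(3L-1)\sigma_i\le v_i(S).$$

Hence every set A_i as in Lemma 4 meets Z. The lemma applies with h = b, since s ≥ N+b. ∎

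## 4. Constructing layouts

### 4.1 Matroids

**Proposition 6.** Let a matroid have ground set V = V_1 ∪ … ∪ V_k, a disjoint union of independent sets. Put R = (3L+1)k, m = 576L and b = 4Rm. If b ≤ n, the matroid has (R,b)-layouts.

*Proof.* Fix n+1 fractional blocks, and let w range over them. The vector (1/k)**1**_V lies in the matroid polytope.

**Step 1: disjoint sets meeting all blocks.** We choose disjoint independent sets Y_1,…,Y_{R−1} with m/4 ≤ w(Y_j) ≤ 2m for all w.

Given the earlier sets, the unused items have weight at least b−2mR = b/2. Apply swap rounding to the vector that equals 1/(4R) ≤ 1/k on the unused items and 0 elsewhere. The expected weight lies in [m/2, m]. The probability that some required bound fails is at most 2(n+1)e^{−m/16} < 1, so Y_j exists. Fix these sets, and put Y_0 = Y_R = ∅.

**Step 2: overlapping independent sets.** Independently for j = 1,…,R, obtain I_j by swap rounding from

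$$\tfrac13\Big(\mathbf 1_{Y_{j-1}}+\mathbf 1_{Y_j}+\tfrac1k\mathbf 1_V\Big).$$

Let 1 ≤ j < R. The lower-tail bound gives w(Y_j∩I_j) ≥ m/24, except with probability e^{−m/96}. Given this, a second application gives

$$w(Y_j\cap I_j\cap I_{j+1})\ge m/144=4L,\tag{3}$$

except with probability e^{−m/576} = e^{−L}. So (3) holds for all j and w, except with probability at most 2(n+1)Re^{−L} < 1/2.

**Step 3: covering every item.** Let W = V∖(I_1 ∪ … ∪ I_{3kL}). For each item x,

$$P(x\in W)\le(1-1/(3k))^{3kL}\le e^{-L}.$$

Let w* be the sum of the n+1 fractional blocks. For g = 1,…,k and j = 3kL+g, form I′_j as follows. Start from W∩V_g, scan I_j in decreasing order of w*, and add each item that preserves independence.

To bound the weight of the rejected items, condition on I_j, which is probabilistically independent of W. Let Q be an initial segment of the scan. Extend Q to a basis of Q∪V_g. This basis has at least |V_g| elements, so it omits a set D ⊆ V_g with |D| ≤ |Q|. The set D does not depend on W.

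Deleting W∩D from (W∩V_g)∪Q leaves an independent set. After scanning Q we hold a basis of (W∩V_g)∪Q, so at most |W∩D| items of Q have been rejected. The expectation of this number is at most e^{−L}|Q|.

On I_j, the function w* is a nonnegative combination of indicators of initial segments. Therefore

$$E\,w^*(I_j\setminus I'_j)\le e^{-L}w^*(V)=e^{-L}(n+1)b.$$

By Markov's inequality, the total rejected w*-weight exceeds 1 with probability at most k(n+1)be^{−L} < 1/2. Fix an outcome in which this weight is at most 1 and (3) holds throughout. Replace the last k sets I_j by I′_j. Now I_1,…,I_R are independent sets that cover V.

**Step 4: the layout.** Put S_j = Y_j∩I_j∩I_{j+1}. These sets are disjoint, and w(S_j) ≥ 4L−1 ≥ 3L. Put every other item x into one set X_j for which x∈I_j. Zone j is a subset of I_j, so it is feasible. ∎

**Proof of Theorem 2.** Here R = O(kL) and b = O(kL²). Proposition 5 requires n ≥ 2b = O(kL²) for chores and n ≥ 9Rb³ = O(k⁴L⁷) for goods. Either condition implies b ≤ n. ∎

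### 4.2 Graphs

Write Γ(A) for the set of items with a neighbour in A, and Γ[A] = A∪Γ(A). Fix an arbitrary order on V. For U ⊆ V, let U° be the set of items of U with no earlier neighbour in U. It is an independent set.

Let U_1,…,U_M be p-random sets, chosen independently. For distinct indices a, c, d, define

$$S(a;c,d)=U_a^\circ\setminus\Big(\Gamma(U_c\cup U_d)\cup\bigcup_{f\ne a}U_f\Big).$$

For any distinct indices a_0,…,a_R, the sets

$$S_j=S(a_j;a_{j-1},a_{j+1}),\qquad 1\le j<R,\tag{4}$$

are disjoint, and the union of two consecutive ones is independent.

If R > 2Δ, these sets extend to a layout. Insert the other items one at a time, each into a set X_j whose zone currently contains none of its neighbours. Each neighbour lies in at most two zones, so at least R−2Δ zones are always *available*.

**Lemma 7.** Suppose Mp ≤ 1/10 and (Δ+1)p ≤ 1/20. For every fractional block w of size b,

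$$P\big(w(S(a;c,d))\le pb/8\big)\le 2e^{-pb/8}.$$

*Proof.* Write S = S(a;c,d). Call x *free* if x∉Γ[U_c∪U_d] and x has no earlier neighbour in U_a. Let Φ be the total weight of the free items. Then

$$b-\Phi\le\sum_{f\in\{a,c,d\}}\ \sum_{y\in V}w(\Gamma[\{y\}])\,\mathbf 1[y\in U_f].$$

The terms on the right are independent, lie in [0,Δ+1], and have total expectation at most 3p(Δ+1)b. Dividing by Δ+1 and applying (1) gives

$$P(\Phi<b/2)\le \exp\Big(6pb-\frac{b}{2(\Delta+1)}\Big)\le e^{-4pb}.$$

Now reveal U_c and U_d, and then reveal the remaining memberships item by item, in the fixed order. Whether x is free is known before its turn. A non-free item is not in S. A free item joins S with conditional probability p(1−p)^{M−3} ≥ 0.9p.

For y∈[0,1] we have 0.9(1−e^{−y}) ≥ y/2. So for a free item x, the conditional expectation of exp(−w(x)**1**[x∈S]) is at most exp(−p·w(x)/2). It follows that

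$$E\exp\big(p\Phi/2-w(S)\big)\le 1.$$

By Markov's inequality, P(Φ ≥ b/2 and w(S) ≤ pb/8) ≤ e^{−pb/8}. Adding the two bounds proves the lemma. ∎

**Proof of Theorem 1(a).** Take R = 2Δ+1, M = R+1, p = 1/(20(Δ+1)) and b = 24L/p. Use (4) with a_j = j+1. By Lemma 7 and a union bound, with positive probability all separators have weight at least 3L under any n+1 given fractional blocks. So the graph has (R,b)-layouts. Proposition 5 applies when n ≥ 2b = 960(Δ+1)L. ∎

For goods, the same argument already gives the bound O(Δ⁴ log³(2Δ)). The next section improves it.

## 5. Proof of Theorem 1(b)

Proposition 5 used about b² labels so that each cell held at most one item of H_i. We now use far fewer cells and allow up to L such items. The following lemma replaces the greedy choice of Z.

**Lemma 8.** Let u_1,…,u_n be real functions on a finite probability space, and let s be a positive integer with n ≥ 4s². Call a point ω *popular* if there is a set F of s agents such that, for a random point ω′,

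$$P\big(u_i(\omega')>u_i(\omega)\text{ for some }i\in F\big)\le 1/2.$$

Then the popular points have total probability at least 1/4.

*Proof.* Let Y be the set of popular points, and suppose P(Y) < 1/4. Put

$$D_i=\{\omega\notin Y:\ P(\omega'\notin Y\text{ and }u_i(\omega')>u_i(\omega))\le 1/(4s)\}.$$

We claim that P(D_i) ≥ 1/(4s). This is clear if D_i is the whole complement of Y. Otherwise take ω∉Y∪D_i with u_i(ω) maximal. The points outside Y with larger u_i all lie in D_i, and their total probability exceeds 1/(4s).

Thus Σ_i P(D_i) ≥ s, so some ω∉Y lies in s of the sets D_i. For these s agents, the probability in the lemma is at most P(Y) + s/(4s) < 1/2. So ω is popular, a contradiction. ∎

Set

$$R=4\Delta,\quad M=25R,\quad K=10^7\Delta L,\quad p=100/K,\quad b=24L/p,\quad s=40K,$$

and assume n ≥ 4s², a condition of the form n ≥ C₀Δ²L².

### Step 1: popular sets

For U ⊆ V define

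$$u_i(U)=\max\{v_i(T):T\subseteq U^\circ\cap H_i,\ |T|\le L\},$$

and fix a maximiser T_i(U). Apply Lemma 8 to the distribution of a p-random set. For each popular U, fix a corresponding set F(U) of s agents.

A *threat to U* is an independent set T with |T| ≤ L such that, for some i∈F(U), we have T ⊆ H_i and v_i(T) > u_i(U). Threats are nonempty, and U° contains none. Let ν_U(A) be the largest number of pairwise disjoint threats to U contained in A.

**Claim.** For a fixed popular U and a p-random set U′,

$$E\,\nu_U(U')\le2\qquad\text{and}\qquad E\,(5/4)^{\nu_U(U')}\le2.\tag{5}$$

*Proof.* Enumerate the threats, fix one of them, T, and condition on T ⊆ U′. Consider the events "U′ contains no earlier threat" and "U′∩Γ(T) = ∅". Both are decreasing in the remaining coordinates. Since T is independent, the second has probability at least 1−LΔp ≥ 3/4.

Decreasing events in a product space are positively correlated (Harris [16]). So, given that T is the first threat contained in U′, we have T ⊆ (U′)° with probability at least 3/4. In that case u_i(U′) > u_i(U) for some i∈F(U). As U is popular, U′ contains a threat with probability at most (1/2)/(3/4) = 2/3.

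By the van den Berg–Kesten inequality [17], an increasing event of probability α has j pairwise disjoint witnesses with probability at most α^j. Hence P(ν_U(U′) ≥ j) ≤ (2/3)^j. Summing over j gives the first bound. For the second,

$$E(5/4)^{\nu_U(U')}\le1+\tfrac14\sum_{j\ge1}(5/4)^{j-1}(2/3)^j=2.\qquad∎$$

### Step 2: choosing the separators

Sample U_1,…,U_M as in Section 4.2. Also give each item an independent uniform label in {1,…,100}.

Call a set A *light* if |A∩H_i| ≤ L and t_i(A) ≤ L for all i. Suppose the items enter A one at a time, each with conditional probability at most 1/K. Since b/K = 0.24L, inequality (1) gives

$$P(A\text{ is not light})\le 2n\,e^{-L/2}\le 2n^{-4}.\tag{6}$$

Let 𝓔 be the event that both of the following hold:

- w_i(S(a;c,d)) ≥ 3L for all i and all distinct a, c, d;
- the intersection of every U_a with every label class is light.

By Lemma 7 and (6), 𝓔 fails with probability at most 2nM³e^{−3L} + 200Mn^{−4} < 0.01.

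For a ≠ c, say that a *tolerates* c if U_a is popular and

1. at most s/4 agents i∈F(U_a) have T_i(U_a) meeting Γ(U_c) ∪ ⋃_{f≠a}U_f;
2. Σ_{f≠a} ν_{U_a}(U_f) ≤ 5K.

Condition on a popular U_a. Each T_i(U_a) meets the set in condition 1 with probability at most L(Δ+M)p. By Markov's inequality and (5), one of the two conditions fails with probability at most

$$4L(\Delta+M)p+\frac{2M}{5K}<0.005.$$

Form a graph on {1,…,M} by joining a and c when each tolerates the other. Both U_a and U_c are popular with probability at least 1/16. So the probability that ac is an edge and 𝓔 holds is at least 1/16 − 0.01 − 0.01 > 1/25.

We can therefore fix an outcome in which 𝓔 holds and the number of edges is at least M(M−1)/50, which exceeds (R−1)M/2. By the Erdős–Gallai theorem [18], a graph on M vertices with more than (R−1)M/2 edges contains a path a_0,…,a_R. Define the separators from this path by (4).

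Let F_j be the set of agents i∈F(U_{a_j}) with T_i(U_{a_j}) ⊆ S_j. Since a_j tolerates both its neighbours on the path,

$$|F_j|\ge s/2=20K.$$

Split each separator into 100 cells according to the labels. These cells are light.

### Step 3: placing the other items

Give each X_j exactly 2K/R cells, initially empty. Call these 2K cells C_1,…,C_{2K}. Insert the non-separator items in a fixed order, each into a uniformly random cell of an available zone. At least R−2Δ = R/2 zones are available. So each cell receives the item with conditional probability at most 1/K ≤ p.

For every positive increasing set function g and a p-random set U′, we claim that

$$E\prod_{\ell=1}^{2K}g(C_\ell)\le\big(E\,g(U')\big)^{2K}.\tag{7}$$

To prove this, let Ψ_ℓ be the expected value of g on the current contents of C_ℓ together with a p-random subset of the unplaced items. Let x be the next item. After x is placed, Ψ_ℓ becomes some ψ_ℓ > 0 if x goes elsewhere, and ψ_ℓ(1+r_ℓ) if x goes to C_ℓ, where r_ℓ ≥ 0. Before the placement, Ψ_ℓ = ψ_ℓ(1+pr_ℓ). The conditional expectation of the new product is at most

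$$\Big(\prod_\ell\psi_\ell\Big)\Big(1+p\sum_\ell r_\ell\Big)\le\prod_\ell\psi_\ell(1+pr_\ell).$$

So ∏Ψ_ℓ is a supermartingale. Its initial value is at most the right side of (7), and its final value is ∏g(C_ℓ). This proves (7).

Write ν_j for ν_U with U = U_{a_j}, and apply (7) to g = (5/4)^{ν_j}. By (5),

$$P\Big(\sum_\ell\nu_j(C_\ell)\ge10K\Big)\le 4^K(4/5)^{10K}<2^{-K}.$$

Combine this with (6). Since R·2^{−K} + 4Kn^{−4} < 1, we can fix a placement in which every cell is light and

$$\sum_\ell\nu_j(C_\ell)\le10K\quad\text{for all }j.\tag{8}$$

The layout has at most 2K+100R ≤ 3K cells.

### Step 4: applying Lemma 4

Fix j, write U = U_{a_j}, and let i∈F_j. The separator S_j contains T_i(U), which has at most L items, and w_i(S_j) ≥ 3L. By (2),

$$v_i(S_j)\ge u_i(U)+2L\sigma_i.$$

Suppose A lies in a cell and v_i(A) ≥ v_i(S_j). The cell is light, so

$$v_i(A\cap H_i)\ge v_i(A)-L\sigma_i>u_i(U).$$

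The set A∩H_i is independent and has at most L items. It is therefore a threat to U.

It remains to count disjoint threats that lie inside cells.

- The cells C_ℓ contain at most 10K, by (8).
- The other separators contain at most 5K, by condition 2.
- The separator S_j ⊆ U° contains none.

Lemma 4 applies with F = F_j, N = 3K and h = 15K, since |F_j| ≥ 20K. This proves Theorem 1(b). ∎

## 6. The ordinal guarantee does not extend

For a common ranking, strong colouring gives a stronger property than EF1, called SD-EF1 [6]. It requires that |A_i∩P| ≥ |A_j∩P|−1 for all i, j and every initial segment P of agent i's ranking. For different rankings, a counterexample with two agents is known; see [6] and the references there. In fact no number of agents suffices.

**Proposition 9.** For every n ≥ 2 there are a conflict graph of maximum degree 1 and n rankings that admit no feasible SD-EF1 allocation.

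*Proof.* Create an item e_α for each nonempty binary string α of length at most n. For each string α of length less than n, including the empty string, join e_{α0} to e_{α1}. List the strings of length n in lexicographic order. Let e(i,q) be the item indexed by the first i bits of the q-th string.

Let W_1 consist of n−1 new isolated items. For q < 2ⁿ, obtain W_{q+1} from W_q by adding exactly n items: every e(i,q) that differs from e(i,q+1), and as many new isolated items as needed. Thus |W_q| = qn−1.

Each prefix occurs for consecutive values of q, so e(i,q)∉W_q. For fixed i, the sets P_{i,q} = W_q∪{e(i,q)} are therefore nested and have size qn. Give agent i a ranking with these initial segments.

Take any feasible allocation. No agent holds both ends of an edge. So we can choose n bits one after another such that, for each i, agent i does not hold the item indexed by the first i bits. This gives a q with e(i,q)∉A_i for all i.

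The n disjoint sets A_i∩P_{i,q} then lie in W_q. Hence some agent i holds at most q−1 items of P_{i,q}. Since |P_{i,q}| = qn, another agent holds at least q+1 of them. This violates SD-EF1. ∎

## 7. What remains open

Our proofs are existential, and the constants are large. We do not determine the exact thresholds. In particular, we do not know whether O(Δ) agents always suffice for conflict graphs. The strongest form of the matroid problem, which asks for EF1 whenever n ≥ k, also remains open.
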